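\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\qed}{\hfill $\Box$}
\title{On primes having a prescribed primitive root modulo all their powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
An integer $g$ other than $-1$ or a square is expected to be a primitive root modulo $p^2$, and hence modulo every power of $p$, for a positive proportion of the primes $p$. It seems that no specific $g$ was known to have this property for even infinitely many $p$, with or without the Generalized Riemann Hypothesis (GRH). In this note the positive proportion is established, under GRH, for $g=-48$ and $g=-432$. The main step is an unconditional bound for the density of the Wieferich primes to these bases in the progression $2\ ({\rm mod}\ 3)$.
\end{abstract}

\section{Introduction}
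Let $g$ be an integer that is neither $-1$ nor a square. Write ${\cal P}_g$ for the set of primes having $g$ as a primitive root, and ${\cal Q}_g$ for the set of odd primes $p$ such that $g$ is a primitive root modulo $p^2$. If $p\in{\cal Q}_g$, then $g$ is a primitive root modulo every power of $p$. (The letters $p$ and $\ell$ denote primes, and densities are taken relative to the set of all primes.)

Artin conjectured that ${\cal P}_g$ has a positive density. Hooley \cite{Hooley} proved under GRH that it does, the density being a rational multiple of
$$A=\prod_\ell\Big(1-\frac1{\ell(\ell-1)}\Big)=0.3739558\ldots$$
An unconditional proof that ${\cal P}_g$ is infinite is given in \cite{OAI}. Lenstra \cite{L} showed under GRH that the primes $p\equiv a\ ({\rm mod}\ f)$ in ${\cal P}_g$ have a density $\delta(a,f,g)$, and Moree \cite[Theorem 2]{M} wrote this density as an Euler product. We need the following special case.

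\begin{Thm}\label{lm} {\rm \cite{L,M} (GRH).}
Let $g$ be of the form $-3u^2$, with $u$ a positive integer, and suppose that $g$ is not a perfect power. Then the primes $p\equiv2\ ({\rm mod}\ 3)$ in ${\cal P}_g$ have natural density
$$\delta(2,3,g)=\frac12\prod_{\ell\ge5}\Big(1-\frac1{\ell(\ell-1)}\Big)=\frac{6A}5=0.44874\ldots$$
\end{Thm}

One expects ${\cal Q}_g$ to have the same density as ${\cal P}_g$. An odd prime in ${\cal P}_g$ lies in ${\cal Q}_g$ unless it is a {\it Wieferich prime} to the base $g$, that is, unless $g^{p-1}\equiv1\ ({\rm mod}\ p^2)$. Hooley's method gives no information on this congruence. For a long time the existence of infinitely many non-Wieferich primes was known only conditionally, for instance from the $abc$ conjecture (Silverman \cite{Sil}). Recently Bachmann \cite{Ba}, adapting a determinant method of Matsusaka, proved it unconditionally for $g=2$. In \cite{third} the lower density $0.3367$ is obtained for that base. As $0.3367+A<1$, this does not show that ${\cal Q}_2$ is infinite, and we know of no specific $g$ for which ${\cal Q}_g$ has been shown to be infinite. Our main result provides two.

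\begin{Thm}\label{main} {\rm (GRH).}
Each of the integers $-432$ and $-48$ is a primitive root modulo all powers of $p$ for a positive proportion of the primes $p$. The lower density of ${\cal Q}_{-432}$ exceeds $0.047$, and that of ${\cal Q}_{-48}$ exceeds $0.005$.
\end{Thm}

The progression $2\ ({\rm mod}\ 3)$ is useful because, by Theorem \ref{lm}, nearly nine tenths of its primes lie in ${\cal P}_g$. Theorem \ref{main} follows on subtracting the bounds of the next result from $6A/5$.

\begin{Thm}\label{wief} {\rm (Unconditional).}
\begin{itemize}
\item[i)] The primes $p\equiv2\ ({\rm mod}\ 3)$ with $432^{p-1}\equiv1\ ({\rm mod}\ p^2)$ have upper density at most $0.4017$.
\item[ii)] The primes $p\equiv2\ ({\rm mod}\ 3)$ with $48^{p-1}\equiv1\ ({\rm mod}\ p^2)$ have upper density at most $0.4434$.
\end{itemize}
\end{Thm}

Sections 2 to 4 contain the proof of Theorem \ref{wief}. We interpolate the harmonic numbers by a rational function and evaluate it at a point with denominator $6$ or $12$. This yields a nonzero rational number of small height that is divisible by every Wieferich prime $p\equiv2\ ({\rm mod}\ 3)$ in a long interval. Comparing the size of a number with its extra divisibility at Wieferich primes is also the strategy of \cite{Ba,third}, where the number is a determinant. The use of partial fractions to obtain harmonic number identities is familiar from work on Ap\'ery numbers, e.g.\ \cite{Chu}. The removal of common prime factors is borrowed from the theory of irrationality measures, e.g.\ \cite{Hata}.

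Some consequences are collected in Section \ref{applic}. For example, under GRH at least one of ${\cal Q}_{-3}$ and ${\cal Q}_{-12}$ is infinite.\\

\noindent{\tt Remark}. GRH means the Riemann Hypothesis for Dedekind zeta functions, and it enters only through Theorem \ref{lm}. Proofs of it have recently been announced, see e.g.\ \cite{ERH1,ERH2}. Granting these, all our results are unconditional.

The method depends on special properties of the two bases. We do not prove that ${\cal Q}_g$ is infinite for every admissible $g$, nor for $g=2$, and we do not reach the expected density $6A/5$.

\section{Some facts on Fermat quotients}
Let $p\ge5$. For $p\nmid m$ put $q_p(m)=(m^{p-1}-1)/p$. Then $q_p(mm')\equiv q_p(m)+q_p(m')\ ({\rm mod}\ p)$, and $p$ is a Wieferich prime to the base $\pm m$ if and only if $p\mid q_p(m)$. Put $H_r=\sum_{i=1}^r1/i$, with $H_0=0$. The following congruences are classical (cf.\ \cite{Lehmer}).

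\begin{lem}\label{lerch}
Modulo $p$ we have
$$H_{\lfloor p/6\rfloor}\equiv-\tfrac12q_p(432),\qquad
H_{\lfloor p/12\rfloor}+H_{\lfloor7p/12\rfloor}-H_{\lfloor2p/3\rfloor}\equiv-\tfrac32q_p(48).$$
\end{lem}
{\it Proof}. Lerch's formula \cite{Lerch} states that $mq_p(m)\equiv\sum_{k=1}^{p-1}\lfloor mk/p\rfloor/k$. Since $H_{p-1}\equiv0$, it can be written as
$$\sum_{j=1}^{m-1}H_{\lfloor jp/m\rfloor}\equiv-mq_p(m).$$
The terms with indices $j$ and $m-j$ are congruent, because $H_{p-1-r}\equiv H_r$. M\"obius inversion for $m=3,6,12$ now gives
\begin{align*}
2H_{\lfloor2p/3\rfloor}&\equiv-3q_p(3),\\
2H_{\lfloor p/6\rfloor}&\equiv-4q_p(2)-3q_p(3),\\
2H_{\lfloor p/12\rfloor}+2H_{\lfloor7p/12\rfloor}&\equiv-12q_p(2)-6q_p(3).
\end{align*}
As $432=2^4\cdot3^3$ and $48=2^4\cdot3$, the result follows. \qed

\section{Interpolation of harmonic numbers}
Let $n\ge1$ and put
$$R(t)=\frac{\prod_{i=n+1}^{2n}(t-i)}{\prod_{i=0}^n(t-i)}=\sum_{k=0}^n\frac{c_k}{t-k},\qquad
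c_k=(-1)^k\frac{(2n-k)!}{k!\,(n-k)!^2}\in\mathbb Z.$$
The constant term of the Laurent expansion of $R$ at $t=k$ is
\begin{equation}\label{ek}
e_k=\sum_{\substack{0\le l\le n\\ l\ne k}}\frac{c_l}{k-l}=c_k(2H_{n-k}-H_{2n-k}-H_k).
\end{equation}
Write $(\gamma)_k=\gamma(\gamma+1)\cdots(\gamma+k-1)$. We use two systems of weights. In {\it case I} there is one parameter $\alpha$, and
$$w_k=\frac{(\alpha)_k}{k!},\qquad s_k=\sum_{i=0}^{k-1}\frac1{\alpha+i}-H_k.$$
In {\it case II} there are two parameters $\alpha,\beta$, and
$$w_k=\frac{(\alpha)_k(\beta)_k}{(\alpha+\beta)_k\,k!},\qquad
s_k=\sum_{i=0}^{k-1}\Big(\frac1{\alpha+i}+\frac1{\beta+i}-\frac1{\alpha+\beta+i}\Big)-H_k.$$
In both cases we put
$$U=\sum_{k=0}^nc_kw_k,\qquad V=\sum_{k=0}^n(c_kw_ks_k+e_kw_k).$$
The denominators $\alpha+i$ and $\beta+i$ cancel in $w_ks_k$. Thus in case I both $U$ and $V$ are polynomials in $\alpha$ of degree at most $n$. In case II they are symmetric polynomials in $\alpha,\beta$ divided by $(\alpha+\beta)_n^2$. The coefficients of all these polynomials are $p$-integral for $p>n$.

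\begin{lem}\label{interp}
Let $r$ be an integer with $0\le r\le2n$. For $\alpha=-r$ we have $V=-\Lambda U$, where $\Lambda=H_r$ in case I and $\Lambda=H_r+\sum_{i=1}^r1/(\beta-i)$ in case II.
\end{lem}
{\it Proof}. Regard $\beta$ as a variable and put
$$F(t)=\frac{(-1)^rr!}{t(t-1)\cdots(t-r)}\prod_{i=1}^r\frac{t+\beta-i}{\beta-i},$$
where the last product is omitted in case I. At an integer $t=k\ge0$ this product equals $(\beta)_k/(\beta-r)_k$. We claim that
$$F(t)=\frac{w_k}{t-k}+(w_ks_k+\Lambda w_k)+O(t-k).$$
If $k\le r$, the residue of $F$ at $k$ is $w_k$. The logarithmic derivative of $(t-k)F(t)$ at $k$ is
$$H_{r-k}-H_k+\sum_{i=1}^r\frac1{k+\beta-i}=s_k+\Lambda,$$
the sum being absent in case I. If $k>r$, then $w_k=0$, and $w_ks_k$ is obtained from the product $w_k$ by deleting the factor $\alpha+r$. The result is $F(k)$. This proves the claim.

Since $r\le2n$, the poles of $F$ beyond $n$ are cancelled by zeros of $R$. The sum of the residues of $RF$ is therefore $V+\Lambda U$. It vanishes because $R(t)F(t)=O(t^{-2})$ at infinity. \qed\\

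Let $\nu_p$ be the $p$-adic valuation. For a $p$-integral rational number $x$, let $\overline x$ be its least nonnegative residue modulo $p$.

\begin{lem}\label{val}
Let $p^2>2n$ and $0\le k\le n$. Let $\gamma$ stand for $\alpha$ in case I, and for each of $\alpha,\beta,\alpha+\beta$ in case II. Suppose that $\gamma$ is rational and that $0\le\nu_p(\gamma+i)\le1$ for $0\le i<n$. Then
\begin{itemize}
\item[i)] if $p\nmid c_k$, we have $2\overline n-p<\overline k\le\overline n$;
\item[ii)] $\nu_p((\gamma)_k/k!)$ equals $1$ if $\overline k>\overline{-\gamma}$, and $0$ otherwise;
\item[iii)] $\nu_p(V)\ge\min_k\nu_p(c_kw_k)-1$.
\end{itemize}
\end{lem}
{\it Proof}. The number $|c_k|$ is a multinomial coefficient. If it is prime to $p$, there is no carry in the addition $k+(n-k)+(n-k)$ in base $p$. Hence $\overline k+2\,\overline{n-k}<p$ and $\overline k+\overline{n-k}=\overline n$, which gives i). For ii), count the $i<k$ with $i\equiv-\gamma\ ({\rm mod}\ p)$ and use $\nu_p(k!)=\lfloor k/p\rfloor$. Part iii) holds because $s_k$ and, by (\ref{ek}), $e_k/c_k$ have valuation at least $-1$. \qed\\

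For the parameters chosen below, the hypotheses of Lemma \ref{val} hold as soon as $p>4\sqrt n$.

If the parameters are positive, we extend $w_k$ to a function $w(t)$ by reading $(\gamma)_t$ as $\Gamma(\gamma+t)/\Gamma(\gamma)$ and $t!$ as $\Gamma(t+1)$. Then $w'(k)=w_k(s_k+w'(0))$, and so
\begin{equation}\label{analytic}
V+w'(0)U=\sum_{k=0}^n\big(c_kw'(k)+e_kw_k\big).
\end{equation}

\section{Proof of Theorem \ref{wief}}
Let $S_g(y,x)$ be the sum of $\log p$ over the Wieferich primes to the base $g$ with $y<p\le x$ and $p\equiv5\ ({\rm mod}\ 6)$. We use the prime number theorem for the progressions $\pm1\ ({\rm mod}\ 6)$ without further mention.\\

\noindent i) The base $432$. We work in case I, with $n$ a large multiple of $6$. For an integer $m\ge0$ put
$$\alpha_m=m+\frac56,\qquad\sigma_m=\sum_{i=0}^{m-1}\frac1{\alpha_i},\qquad W_m=V(\alpha_m)+\sigma_mU(\alpha_m).$$

{\it Non-vanishing}. Consider the polynomial
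$$E(\alpha)=\alpha\big(V(\alpha+1)U(\alpha)-V(\alpha)U(\alpha+1)\big)+U(\alpha)U(\alpha+1).$$
The polynomial $U$ has degree exactly $n$, and the expression in the large brackets has degree at most $2n-2$. Thus $E$ has degree $2n$. By Lemma \ref{interp} it vanishes at $-1,\dots,-2n$, so it has no other zeros. Now
$$E(\alpha_m)=\alpha_m\big(W_{m+1}U(\alpha_m)-W_mU(\alpha_{m+1})\big),$$
and hence $W_m$ and $W_{m+1}$ are not both zero. Fix $m$ with $6m\in\{n-6,n\}$ and $W_m\ne0$, and drop the index $m$ from $\alpha_m$, $\sigma_m$ and $W_m$.

{\it Size}. We show that
\begin{equation}\label{size}
W\ll e^{1.08n}.
\end{equation}
The polynomial $L(z)=\sum_kc_kz^{n-k}$ is the shifted Legendre polynomial $P_n(2z-1)$. On $[0,1]$ it satisfies $|L|\le1$ and $|L'|\le n(n+1)$. Put
$$L^*(z)=\int_0^1\frac{L(z)-L(v)}{z-v}\,dv=\sum_{0\le l<k\le n}\frac{c_l\,z^{n-k}}{k-l}.$$
Then $|L^*|\le n(n+1)$ on $[0,1]$. Let $u=\sqrt{1-1/z}$ with ${\rm Re}\,u\ge0$. Bernstein's inequality for the growth of a polynomial off an interval gives
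\begin{equation}\label{bern}
|L(z)|+|L^*(z)|\ll n^2|z|^n|1+u|^{2n}.
\end{equation}

By Cauchy's beta integral we have, for $t>-\alpha$,
$$w(t)=\frac1{2\pi i}\int z^{-t-1}(1-z)^{-\alpha}\,dz,$$
the integral being taken upwards along ${\rm Re}\,z=1/2$. Moreover $\sum_{0\le k<l}w_k/(k-l)$ is the coefficient of $z^l$ in $(1-z)^{-\alpha}\log(1-z)$. On inserting the first formula of (\ref{ek}) into (\ref{analytic}), we find
\begin{align*}
U&=\frac1{2\pi i}\int\frac{L(z)\,dz}{z^{n+1}(1-z)^\alpha},\\
V+w'(0)U&=\frac1{2\pi i}\int\Big(L(z)\log\frac{1-z}z+L^*(z)\Big)\frac{dz}{z^{n+1}(1-z)^\alpha}.
\end{align*}
Deform the line into the circle $|z-1|=1/25$ together with the two banks of the ray $[26/25,\infty)$. Note that $\alpha-(n-7)/6$ equals $1$ or $2$. By (\ref{bern}), both integrands are $O(n^2\Phi(z)^{n-7}|z|^{-2})$ on the new contour, where
$$\Phi(z)=|1+u|^2|1-z|^{-1/6}.$$
On the circle $|u|^2\le1/24$, so that $\Phi<2.5<e$. On the ray $0<u<1$ and
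$$\Phi=(1+u)^{13/6}(1-u)^{1/6}u^{-1/3}.$$
The critical points of this function are the roots of $6u^2-6u+1$. Its only local maximum is at $u=(3+\sqrt3)/6$, where $\log\Phi=1.07993\ldots$. Since $w'(0)$ and $\sigma$ are $O(\log n)$, the bound (\ref{size}) follows.

{\it Denominator}. Let $D_n={\rm lcm}(1,\dots,n)$. The number $w_k=(-1)^k\binom{-\alpha}k$ is $p$-integral for $p\ge5$. Also $\nu_2(w_k)\ge-2k$ and $\nu_3(w_k)\ge-3k/2$, so $432^{n/2}w_k\in\mathbb Z$ for $k\le n$. Differentiating $(1-z)^{-\alpha}$ with respect to $\alpha$ shows that
$$w_ks_k=\sum_{i=1}^k\frac{w_{k-i}-w_k}i.$$
Finally $D_ne_k$ and $D_n\sigma$ are integers. It follows that $N=432^{n/2}D_nW$ is a nonzero integer, and by (\ref{size})
\begin{equation}\label{logN}
\log|N|\le\big(\tfrac12\log432+1+1.08+o(1)\big)n<5.1143\,n.
\end{equation}

{\it The Wieferich primes divide $N$}. Let $p\equiv5\ ({\rm mod}\ 6)$ and $n<p\le13n$. Put $r=\lfloor p/6\rfloor-m$. Then $0\le r\le2n$, and modulo $p$ we have $\alpha\equiv-r$ and $H_r\equiv H_{\lfloor p/6\rfloor}+\sigma$. Lemmas \ref{interp} and \ref{lerch} give
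\begin{equation}\label{cong432}
W\equiv-H_{\lfloor p/6\rfloor}U\equiv\tfrac12q_p(432)\,U\pmod p.
\end{equation}
Thus $p\mid N$ if $p$ is a Wieferich prime to the base $432$.

{\it Further divisors of $N$}. Let $(\lambda,j)$ be one of the pairs
$$(1,0),\qquad(5,j)\ \text{ with }0\le j\le4,\qquad(7,j)\ \text{ with }1\le j\le6.$$
We claim that $N$ is divisible by every prime $p$ with
\begin{equation}\label{ranges}
\lambda p\equiv5\ ({\rm mod}\ 6),\qquad\frac n{j+1}<p<\frac{13n}{12j+6+\lambda}.
\end{equation}
For such a prime $\overline n=n-jp$. As $\lambda p>n\ge6m$, the number $r=(\lambda p-6m-5)/6$ is a nonnegative integer, and $r\equiv-\alpha\ ({\rm mod}\ p)$. The upper bound in (\ref{ranges}) gives
$$6r\le\lambda p-n+1\le12(n-jp)-6p,$$
so that $r\le2\overline n-p<p$. By Lemma \ref{val}, for each $k$ either $p\mid c_k$, or $\overline k>r$ and $p\mid w_k$. Hence $p\mid U$ and $\nu_p(V)\ge0$.

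If $j\ge1$, then $\nu_p(\sigma)\ge-1$ shows that $W$ is $p$-integral, and $p\mid D_n$. If $j=0$, then $\sigma$ is $p$-integral and $V\equiv-H_rU\equiv0\ ({\rm mod}\ p)$ by Lemma \ref{interp}. In both cases $p\mid N$, as claimed.

The sets of primes (\ref{ranges}) are pairwise disjoint and lie below $13n/7$. The lengths of the intervals, divided by $n$, add up to
\begin{multline*}
\frac67+\Big(\frac2{11}+\frac3{46}+\frac4{105}+\frac5{188}+\frac6{295}\Big)\\
+\Big(\frac1{50}+\frac2{111}+\frac3{196}+\frac4{305}+\frac5{438}+\frac6{595}\Big)=1.2771\ldots
\end{multline*}
These primes therefore contribute at least $0.6385\,n$ to $\log|N|$. From (\ref{logN}) we conclude that
\begin{equation}\label{S432}
S_{432}(13n/7,13n)\le4.476\,n<0.4017\,(13n-13n/7).
\end{equation}

\noindent ii) The base $48$. We work in case II, with
$$\alpha=\frac{11}{12},\qquad\beta=\frac5{12},\qquad\alpha+\beta=\frac43,\qquad W=V-3U.$$
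Let $n$ be large and such that $\ell=3n+1$ is prime.

{\it Non-vanishing}. For $0\le i<n$ the numbers $12i+11$ and $12i+5$ are less than $4\ell$ and congruent to $5$ modulo $6$. They are thus prime to $\ell$. The number $3i+4$ is divisible by $\ell$ only for $i=n-1$. Hence $w_k$ and $s_k$ are $\ell$-integral for $k<n$, while $\nu_\ell(w_n)=\nu_\ell(s_n)=-1$. As $c_n=\pm1$, we get $\nu_\ell(W)=-2$, and so $W\ne0$.

{\it Size}. In the half-plane ${\rm Re}\,t\ge-1/4$ the function $w(t)$ is holomorphic and $O(1/(1+|t|))$. On its boundary
$$|R(t)|=\frac1{|t|}\prod_{l=1}^n\Big|\frac{t-n-l}{t-l}\Big|\le\frac1{|t|}\binom{2n}n\le\frac{4^n}{|t|}.$$
Integrate $R(t)w(t)$ and $R(t)w(t)\pi\cot\pi t$ along the boundary and close the contour to the right. By (\ref{analytic}) the sums of the residues are, respectively,
$$U\qquad\text{and}\qquad V+w'(0)U+\sum_{j>2n}R(j)w_j.$$
The last series is $O(1)$, because $0<R(j)<1/j$. It follows that $W\ll4^n$.

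{\it Small primes}. If $\gamma\in\{\alpha,\beta,\alpha+\beta\}$ is $p$-integral and $k\le n$, then
$$\nu_p((\gamma)_k)=\nu_p(k!)+O(\log n/\log p).$$
Also $s_k$ and $e_k$ have valuation at least $-O(\log n/\log p)$. In particular
$$\nu_2(w_k)=-6k+O(\log n),\qquad\nu_3(w_k)=-\tfrac32k+O(\log n),$$
and we obtain
\begin{equation}\label{small}
\sum_{p\le4\sqrt n}\nu_p(W)\log p\ge-\tfrac32n\log48+o(n).
\end{equation}
From now on $p>4\sqrt n$.

{\it Primes $p\equiv5\ ({\rm mod}\ 6)$}. The residues of $-\alpha$ and $-\beta$ are $r=\lfloor p/12\rfloor$ and $r'=\lfloor7p/12\rfloor$, in some order. The residue of $-\alpha-\beta$ is $r+r'=(2p-4)/3$. By Lemma \ref{val}, $w_k$ is $p$-integral, and it is divisible by $p$ if $\overline k>r$. Consequently $p$ divides every $c_kw_k$ if $\overline n\ge13p/24$.

For $p\le n$ we thus have $\nu_p(W)\ge-1$, and $\nu_p(W)\ge0$ if $\overline n\ge13p/24$. For $p>n$ we have $\nu_p(W)\ge0$, since $e_k$ is then $p$-integral and $s_k$ is $p$-integral for $k\le r$.

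Suppose now that $3n/2+2\le p\le24n$. Then $(\alpha+\beta)_n$ is prime to $p$ and $r\le2n$. Lemma \ref{interp} and the symmetry in $\alpha,\beta$ give
$$V\equiv-(H_r+H_{r'}-H_{r+r'})U\pmod p.$$
Here $r+r'=\lfloor2p/3\rfloor-1$ and $\lfloor2p/3\rfloor\equiv-1/3$, so that $H_{r+r'}\equiv H_{\lfloor2p/3\rfloor}+3$. By Lemma \ref{lerch},
\begin{equation}\label{cong48}
W\equiv\tfrac32q_p(48)\,U\pmod p.
\end{equation}
Hence $\nu_p(W)\ge1$ if $p$ is a Wieferich prime to the base $48$. The same holds for every prime in this class with $3n/2+2\le p\le24n/13$, because then $p\mid U$.

{\it Primes $p\equiv1\ ({\rm mod}\ 6)$}. If $p>3n+1$, then $\nu_p(W)\ge0$. In general the residues of $-\alpha$ and $-\beta$ are $\lfloor5p/12\rfloor$ and $\lfloor11p/12\rfloor$ in some order, and that of $-\alpha-\beta$ is $(p-4)/3$. Thus $\nu_p(w_k)\ge-1$, with equality only if $(p-1)/3\le\overline k<5p/12$. By Lemma \ref{val},
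$$\nu_p(W)\ge\begin{cases}-2&\text{if }(p-1)/3\le\overline n<17p/24;\\-1&\text{otherwise.}\end{cases}$$

{\it Summation}. We insert these bounds and (\ref{small}) into $\log|W|=\sum_p\nu_p(W)\log p$, grouping the primes according to $j=\lfloor n/p\rfloor$. The primes $4\sqrt n<p\le n/J$ contribute $O(n/J)$ to the lower bound, so the prime number theorem is needed for only finitely many $j$ at a time. We find
$$S_{48}(24n/13,24n)\le\big(\log4+\tfrac32\log48+\tfrac12(C_5+C_1)+o(1)\big)n,$$
where the two residue classes contribute
\begin{align*}
C_5&=1-\sum_{j\ge1}\Big(\frac1{j+13/24}-\frac1{j+1}\Big)-\Big(\frac{24}{13}-\frac32\Big),\\
C_1&=3+\sum_{j\ge0}\Big(\frac1{j+1/3}-\frac1{j+17/24}\Big).
\end{align*}
Thus
$$C_5+C_1=4-\frac9{26}+\frac{27}{17}+\sum_{j\ge1}\Big(\frac{9/24}{(j+\frac13)(j+\frac{17}{24})}-\frac{11/24}{(j+\frac{13}{24})(j+1)}\Big).$$
The term $j=1$ is less than $0.016$ and all later terms are negative. Hence $C_5+C_1<5.259$, and
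\begin{equation}\label{S48}
S_{48}(24n/13,24n)\le9.823\,n<0.4434\,(24n-24n/13).
\end{equation}

It remains to pass to densities. Each of (\ref{S432}) and (\ref{S48}) has the form $S_g(x/\kappa,x)\le c(x-x/\kappa)$, and holds along a sequence of $x$ whose consecutive ratios tend to $1$. It therefore holds for all large $x$ with $c+o(1)$ in place of $c$. On summing over $x,x/\kappa,x/\kappa^2,\dots$ we get $S_g(0,x)\le(c+o(1))x$. So the upper density in question is at most $c$. \qed\\

\noindent{\tt Remark}. The congruences (\ref{cong432}) and (\ref{cong48}) can be tested by hand. For $n=1$ (and $m=0$) they read $q_p(432)\equiv30/7$ and $q_p(48)\equiv-1041/658$. Both hold for $p=5$, $11$ and $17$.

\section{Applications}\label{applic}
{\bf 1)}. {\it Other bases}. The bound for the base $432$ leaves enough room to prescribe two primitive roots at once. This gives a statement of the kind that Heath-Brown \cite{HB} proved for ${\cal P}_g$.

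\begin{Thm}\label{pair} {\rm (GRH).}
Let $g_1$ and $g_2$ be as in Theorem \ref{lm}. Suppose that $432^e=\pm g_1^ig_2^j$ for some integers $i,j$ and $e\ne0$. Then ${\cal Q}_{g_1}\cup{\cal Q}_{g_2}$ has lower density exceeding $0.005$.

In particular, among the integers $g=-3\cdot4^i\cdot9^j$ with $i,j\ge0$ that are not perfect powers, there is at most one for which ${\cal Q}_g$ is finite.
\end{Thm}
{\it Proof}. We first bound the density of ${\cal P}_{g_1}\cap{\cal P}_{g_2}$ (cf.\ Matthews \cite{Mat}). Consider primes $p\equiv2\ ({\rm mod}\ 3)$ not dividing $2g_1g_2$. Say that $g$ {\it fails at} $\ell$ if $\ell\mid p-1$ and $g$ is an $\ell$th power modulo $p$. Neither $g_1$ nor $g_2$ fails at $2$ or $3$.

By Kummer theory the fields $\mathbb Q(\zeta_\ell,g_1^{1/\ell},g_2^{1/\ell})$, for $\ell\ge5$, and $\mathbb Q(\zeta_3)$ are linearly disjoint. Chebotarev's theorem then shows that the primes $p$ for which neither base fails at any $\ell\le y$ have density at least
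$$\frac12\prod_{\ell\ge5}\Big(1-\frac{2\ell-1}{\ell^2(\ell-1)}\Big)>0.4075.$$
(The factors with $\ell\le31$ have product exceeding $0.8263$, and the remaining ones have product exceeding $0.987$.) For a single base the same argument gives the partial products of the Euler product in Theorem \ref{lm}. By that theorem, the primes for which $g_1$ or $g_2$ first fails at some $\ell>y$ have upper density tending to $0$ as $y\to\infty$. Hence the primes $p\equiv2\ ({\rm mod}\ 3)$ in ${\cal P}_{g_1}\cap{\cal P}_{g_2}$ have lower density exceeding $0.4075$.

By Theorem \ref{wief}, those among them with $p\nmid e\,q_p(432)$ have lower density exceeding $0.005$. For such $p$ one of $q_p(g_1)$ and $q_p(g_2)$ is nonzero modulo $p$, so that $p\in{\cal Q}_{g_1}\cup{\cal Q}_{g_2}$.

Finally, two distinct integers $-3\cdot4^i\cdot9^j$ that are not perfect powers are multiplicatively independent. The group they generate therefore contains a nontrivial power of $432$. \qed\\

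Thus ${\cal Q}_{-3}$ or ${\cal Q}_{-12}$ is infinite, as stated in the introduction.\\

\noindent{\bf 2)}. {\it Arithmetic progressions}. Assume GRH and let $f$ be prime to $6$. The primes found in Theorem \ref{main} are congruent to $2$ modulo $3$, and the primes of that class in a given reduced class modulo $f$ have density $1/(2\varphi(f))$. Hence more than $9\%$ of the reduced classes modulo $f$ contain infinitely many primes of ${\cal Q}_{-432}$.\\

\noindent{\bf 3)}. {\it Periodic expansions}. Let $B=48$ or $B=432$, and let $p\in{\cal Q}_{-B}$. For every $k\ge1$ the expansion of $1/p^k$ in base $B$ has period $\varphi(p^k)$ if $p\equiv1\ ({\rm mod}\ 4)$, and $\varphi(p^k)/2$ otherwise. Under GRH this applies to a positive proportion of the primes.\\

\noindent{\bf 4)}. {\it Harmonic numbers}. Lemma \ref{lerch} and Theorem \ref{wief} show, unconditionally, that $p$ does not divide the numerator of $H_{\lfloor p/6\rfloor}$ for more than $19\%$ of the primes $p\equiv5\ ({\rm mod}\ 6)$ up to any sufficiently large bound.

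\end{document}
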